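\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}

\begin{document}

\begin{center}
{\bf THE COMPLETE PURELY DAMPED SPECTRUM\\
OF SCHWARZSCHILD ANTI-DE SITTER BLACK HOLES:\\
ELECTROMAGNETIC AND GRAVITATIONAL PERTURBATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We classify the purely imaginary quasinormal frequencies of electromagnetic
and gravitational perturbations of the four-dimensional Schwarzschild anti-de
Sitter black hole, with Dirichlet conditions at infinity. The classification
is proved for every horizon radius $r_+$ and every multipole $l$. Odd
gravitational perturbations have exactly one such frequency. It lies in the
same Matsubara interval as the algebraically special frequency, alternately
above and below it, at an exponentially small distance. Even perturbations
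have none, so the two spectra never coincide. For the Maxwell field there are
critical radii $r_1<r_2<\dots$ such that there are exactly $2j$ purely damped
modes when $r_j<r_+<r_{j+1}$. We obtain the large $j$ behavior of $r_j$,
prefactor included. This proves the scaling constant $e^{-2\pi/\sqrt3}$
conjectured by Fortuna and Vega, and gives the number of purely damped modes
of a large black hole up to a bounded error.
\end{abstract}

\section{Introduction}

A perturbed black hole relaxes through its quasinormal modes (QNMs); see
\cite{BCS} for a review. In anti-de Sitter (AdS) spacetime their frequencies
are also the relaxation rates of a thermal state of the dual field theory
\cite{HH}. Most of the modes oscillate. Cardoso and Lemos \cite{CL} discovered
numerically that some modes of the Schwarzschild-AdS black hole do not. They
found purely imaginary Maxwell frequencies for large black holes, and a slowly
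decaying odd gravitational mode with no visible even partner.

The Maxwell modes have been studied in detail since then. Their number was
seen to grow with $r_+$ \cite{CKL}. They were seen to appear in pairs at
critical values of the parameters and to approach the Matsubara frequencies
\cite{MMZ,Wang}. The most complete study is that of Fortuna and Vega
\cite{FV}. They solved the limit $r_+\to\infty$, computed sixteen critical
values of $l(l+1)/r_+^2$ in the planar limit, and conjectured that successive
ratios tend to $e^{-2\pi/\sqrt3}$. Daghigh, Green and Morey \cite{DGM} noticed
that a high overtone formula from the monodromy method (see \cite{MNS}) also
displays these bifurcations.

For the odd mode, the law $\omega\simeq-i(l-1)(l+2)/3r_+$ for large black holes
was fitted in \cite{CKL} and derived by Miranda and Zanchin \cite{MZ}. For
small black holes the numerical frequency is very close to Chandrasekhar's
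algebraically special one \cite{CKL,MZ}. The mode has been observed to pass
through pole-skipping points \cite{BDV}, and Grozdanov and Vrbica \cite{GV}
have related such points to the algebraically special solutions. These results
are numerical, perturbative, or confined to special points. The rigorous work
known to us \cite{Warnick,Gannot,GH} concerns the definition of QNMs,
stability, and the weakly damped modes at large $l$.

In this paper we shall determine how many purely damped modes there are and
where they lie, for all $r_+$ and $l$. The starting point is the horizon series
of Horowitz and Hubeny \cite{HH}. If it is cut at the order fixed by the damping
rate, the terms kept alternate in sign, while the remainder has a definite sign
and dominates them. This makes it possible to count zeros exactly.

We will find that the Maxwell modes fill the odd Matsubara intervals in order,
two to each. There is always exactly one odd gravitational mode and never an
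even one. These are statements (A), (B) and (C) of section 3.2. Statement (D)
of section 4 gives the asymptotic form of the critical radii and proves the
conjecture of \cite{FV}. No numerical computation enters the proofs.

\section{Perturbation equations in the Schwarzschild AdS background}

\subsection{Maxwell perturbations}

We set the AdS radius to one, so that
\[
ds^2=f\,dt^2-f^{-1}dr^2-r^2d\Omega^2,\qquad f=r^2+1-\frac{2M}{r},\qquad
2M=r_+(1+r_+^2).
\]
The surface gravity is $\kappa=(1+3r_+^2)/2r_+$. The tortoise coordinate obeys
$dr/dr_*=f$ and is taken to vanish at infinity. With time dependence
$e^{-i\omega t}$, each perturbation satisfies
$d^2Z/dr_*^2+(\omega^2-V)Z=0$ \cite{CL}. For the Maxwell field $V=fL/r^2$,
where $L=l(l+1)$ and $l\ge1$.

We use the variables
\[
\omega=-i\kappa\sigma,\qquad x=-2\kappa r_*,\qquad y=1-\frac{r_+}{r},\qquad
\epsilon=\frac1{1+3r_+^2},\qquad \lambda=\epsilon L .
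\]
Purely imaginary frequencies have real $\sigma$, and Matsubara frequencies have
integer $\sigma$. The horizon is at $y=0$, $x=\infty$, and infinity is at
$y=1$, $x=0$. One has $dy/dx=-F$, where
\begin{equation}
F=y(1-by+cy^2),\qquad b=1+\epsilon,\qquad c=\tfrac13(1+2\epsilon).
\end{equation}
Note that $b\ge2c$, that $F$ decreases with $\epsilon$ for $0<y\le1$, and that
the nonzero roots of $F$ have modulus $c^{-1/2}>1$. The wave equation becomes
\begin{equation}
Z_{xx}=\left(\tfrac14\sigma^2+FU\right)Z,\label{Z}
\end{equation}
with $U=\lambda$. For $\phi=e^{i\omega r_*}Z=e^{-\sigma x/2}Z$ it reads
\begin{equation}
\cL\phi\equiv(F\phi')'-\sigma\phi'-U\phi=0 .\label{phi}
\end{equation}
A prime denotes $\partial_y$, and a dot will denote $\partial_\sigma$. The
function $\phi_0=1$ satisfies
\begin{equation}
\cL\phi_0=-\rho ,\label{rho}
\end{equation}
with the constant $\rho=\lambda$.

\subsection{Gravitational perturbations}

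Now $l\ge2$. With $\mu=L-2$, the potentials are \cite{CL}
\[
V_{\rm odd}=f\Big[\frac L{r^2}-\frac{6M}{r^3}\Big],\qquad
V_{\rm even}=f\,\frac{72M^3+36\mu M^2r+6\mu^2Mr^2+(\mu^2L+72M^2)r^3}
{r^3(\mu r+6M)^2}.
\]
Odd perturbations obey (\ref{Z}) and (\ref{phi}) with $U=\lambda-3c(1-y)$. The
algebraically special frequency \cite{Chandra} is $-iL\mu/12M=-i\kappa\sigma_*$,
where
\begin{equation}
\sigma_*=\frac{(l-1)l(l+1)(l+2)}{3(1+r_+^2)(1+3r_+^2)}=m\lambda,\qquad
m=\frac{\mu}{3(1+r_+^2)} .
\end{equation}
We have $\lambda=3cm+2\epsilon\ge m$, and so $\sigma_*\ge m^2$. Substitution
shows that (\ref{rho}) again holds, now with
\begin{equation}
\phi_0=m+1-y,\qquad \rho=\sigma_*-\sigma .
\end{equation}
At $\sigma=\sigma_*$ this is Chandrasekhar's solution. It generates the
transformation \cite{Chandra,CL} that takes an odd solution $Z$ into an even
one,
\begin{equation}
Z_{\rm even}=Z_x-\Big(\frac{\sigma_*}2+\frac F{\phi_0}\Big)Z .\label{darboux}
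\end{equation}

We speak of the \emph{positive case} when $U\ge0$ on $[0,1]$. The Maxwell field
is always in this case. Odd perturbations are in it when
$L\ge z\equiv3(1+r_+^2)$. Since $\sigma_*=L(L-2)/[z(z-2)]$, this happens exactly
when $\sigma_*\ge1$.

\section{Purely damped modes and their properties}

\subsection{Analytical properties}

We call $\omega$ a QNM frequency if there is a nonzero solution which vanishes
at infinity, as in \cite{CL}, and for which $\phi$ is smooth at the horizon.
This is the usual ingoing condition, in a form which keeps its meaning at the
Matsubara frequencies \cite{Warnick}. From now on $\sigma$ is real. This
subsection treats Maxwell ($s=1$) and odd ($s=2$) perturbations together.

\medskip\noindent{\bf (i) Positivity.}
If $Z$ solves (\ref{Z}), then by (\ref{rho}) the ratio $v=Z/\phi_0$ obeys
\begin{equation}
(\phi_0^2v_x)_x=\Big(\frac{\sigma^2}4+\frac{\rho_0F}{\phi_0}\Big)\phi_0^2v,
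\qquad \rho_0=\rho|_{\sigma=0}>0 .\label{v}
\end{equation}
Let $\chi$ be the solution of (\ref{Z}) with $\chi=0$ and $\chi_x=1$ at $x_1$.
By (\ref{v}), for $x>x_1$ it is positive, unbounded, and increasing in
$\sigma^2$. Hence \emph{a nonzero solution $Z$ which is bounded at the horizon
cannot vanish at infinity}. The same is true for even perturbations, because
$V_{\rm even}>0$. In particular there are no QNMs with $\sigma\le0$.

Suppose that $\cL t=S$, where $t$ is analytic and $t=O(y^n)$ with
$n>\sigma\ge0$. The Wronskian of $\chi$ and $e^{\sigma x/2}t$ vanishes at the
horizon, and its $x$ derivative is $\chi e^{\sigma x/2}FS$. Therefore
\begin{equation}
t(y_1)=\int_0^{y_1}e^{\sigma(x-x_1)/2}\chi\,S\,dy ,\label{green}
\end{equation}
and $S\ge0$ implies $t\ge0$. For $y_1=1$ we denote the kernel by
$K=e^{\sigma x/2}\chi$. It increases with $\sigma$.

\medskip\noindent{\bf (ii) The mode condition.}
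Let $g=\sum_{n\ge1}g_ny^n$ solve $\cL g=1$. We have
\[
\cL y^n=n(n-\sigma)y^{n-1}-\beta_ny^n+\gamma_{n+1}y^{n+1},
\]
\[
\beta_n=bn(n+1)+\lambda-(s^2-1)c,\qquad \gamma_n=c(n^2-s^2).
\]
Thus $g_0=0$, $g_1=1/(1-\sigma)$ and
\begin{equation}
(n+1)(n+1-\sigma)g_{n+1}=\beta_ng_n-\gamma_ng_{n-1}\qquad(n\ge1).\label{rec}
\end{equation}
The series converges at $y=1$. Its sum $G(\sigma)=g(1)$ is meromorphic, with at
most simple poles at the positive integers. Away from these the smooth solution
of (\ref{phi}) is $\phi=\phi_0+\rho g$, so the mode conditions are
\begin{equation}
1+\lambda G=0\quad\mbox{(Maxwell)},\qquad
m+(\sigma_*-\sigma)G=0\quad\mbox{(odd)}.\label{cond}
\end{equation}

For a positive integer $N$ we use the following criterion, valid for all three
potentials. \emph{If the horizon series, with $\phi(0)$ fixed, has $\phi(1)$
unbounded as $\sigma\to N$, then $\sigma=N$ is not a QNM.} Indeed, the
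coefficient of $y^N$ must then have a pole. At $\sigma=N$ every solution with
$\phi(0)\ne0$ therefore contains a logarithm. The smooth solutions are
$O(y^N)$, their $Z$ is bounded, and (i) applies.

\medskip\noindent{\bf (iii) The sign of $G$.}
We now show that $G$ has the sign $(-1)^N$ in the $N$th Matsubara interval,
$N<\sigma<N+1$. For $0\le\sigma<1$ we have
$\cL(g-g_1y)=g_1y(\beta_1-\gamma_2y)\ge0$ and $G=\int_0^1K\,dy$. So in this range
\begin{equation}
g\ge\frac y{1-\sigma},\qquad \dot G\ge0 .\label{zero}
\end{equation}

For $N\ge1$ write
\[
\delta=\sigma-N,\qquad\eta=1-\delta,\qquad a_n=|g_n|,\qquad a=a_{N+1}.
\]
The coefficients satisfy $\beta_n\ge n(n+1)-1$, and $\beta_n\ge bn(n+1)$ in the
positive case. Also $\beta_n\ge\gamma_n+\gamma_{n+1}$, because $b\ge2c$. By
(\ref{rec}), $g_n=(-1)^na_n$ for $n\le N$ and $g_{N+1}=(-1)^Na$, with
\begin{equation}
a_1=\frac1{\sigma-1},\qquad
(n+1)|\sigma-n-1|\,a_{n+1}=\beta_na_n+\gamma_na_{n-1}\quad(1\le n\le N).
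\label{reca}
\end{equation}
For $n\le N$ it follows that $a_n$ is a positive combination of products of
distinct factors $1/(\sigma-i)$ with $1\le i\le n$. Every product contains
$1/(\sigma-n)$.

Define the remainder $t$ by
\begin{equation}
(-1)^Ng=\sum_{n=1}^N(-1)^{N-n}a_ny^n+t(y),\qquad T=t(1),\qquad\cG=(-1)^NG.
\label{split}
\end{equation}
It obeys $\cL t=S$, where
\begin{equation}
S=y^N\big[(\beta_N-\gamma_{N+1}y)a_N+\gamma_Na_{N-1}\big]=\alpha y^N(1-\nu y),
\label{S}
\end{equation}
with $\alpha=(N+1)\eta a$ and $0\le\nu\le\gamma_{N+1}/\beta_N$. Moreover,
\[
\cL(t-ay^{N+1})=y^{N+1}\big[\beta_{N+1}a-\gamma_{N+1}a_N-\gamma_{N+2}ay\big]\ge0 .
\]
The inequality holds because $a\ge\beta_Na_N/(N+1)\ge a_N$, except possibly for
$s=2$, $N=1$, where $\gamma_{N+1}=0$. By (\ref{green}),
\begin{equation}
t\ge ay^{N+1},\qquad T\ge a .\label{ta}
\end{equation}

Next we compare $a$ with the earlier terms. Put
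$p_n=\prod_{i=n}^N\beta_i/[i(i+1)]$. Drop the $\gamma$ terms in (\ref{reca}) and
use $\prod_{i=n}^N|\sigma-i-1|\le\delta\eta\,(N-n)!$ for $n<N$. This gives
\begin{equation}
\frac a{a_n}\ge\frac{p_nN}{\delta\eta}\binom{N-1}{n-1}\quad(1\le n<N),\qquad
a\ge\frac{p_1}{\delta\eta}.\label{ratio}
\end{equation}
The second inequality follows from the first and $a_1\ge1/N$ when $N\ge2$, and
is an equality when $N=1$. For $n\ge2$ we have
$p_n\ge1-\frac1n+\frac1{N+1}>\frac12$, and hence $p_1\ge(N+3)/[4(N+1)]$.

Let $R=a_{N-1}+a_{N-3}+\dots$ collect the coefficients which enter
(\ref{split}) with a minus sign, and let $R_2$ be the part with $n\ge2$. The
sum $R_2$ has at most $(N-1)/2$ terms, and for each the binomial coefficient is
at least $N-1$. Since $\delta\eta\le\frac14$,
\begin{equation}
a\ge\frac{N+3}{N+1},\qquad R_2\le\frac a{4N},\qquad
a_1\le\frac{(N+1)a}{N(N+3)}\ \ (N\ge2),\qquad R\le\frac a3 .\label{gen}
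\end{equation}
For the last bound, note that $a_1$ enters $R$ only for even $N$, and that
$R_2=0$ for $N\le2$. In the positive case $p_n\ge1$ and $a_N\le a/N$, and the
same count gives
\begin{equation}
a\ge\frac1{\delta\eta},\qquad R\le\frac a8,\qquad
R\le\frac a{8N}\ \ (N\mbox{ odd}),\qquad\sum_{n=1}^Na_n\le a .\label{pos}
\end{equation}

Thus $\cG\ge T-R\ge\frac23T>0$, as claimed. In the positive case
$\cG\ge\frac78T\ge\frac72$. By (\ref{ratio}), $\cG$ diverges at both ends of the
interval. Hence $1/G$ is analytic for $\sigma\ge0$ and vanishes exactly at the
positive integers.

\medskip\noindent{\bf (iv) The size of the remainder.}
Here we assume the positive case and $N\ge1$. The kernel solves
\begin{equation}
K(y)=E(x(y))+\int_y^1E\big(x(y)-x(\bar y)\big)\,U(\bar y)K(\bar y)\,d\bar y,
\qquad E(x)=\int_0^xe^{\sigma\zeta}d\zeta .\label{volt}
\end{equation}
Sums and products of log-convex functions are log-convex, so iteration shows
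that $K$ is log-convex in $\sigma$. The function $k=e^{-\sigma x}K$ solves the
same equation with $E(x)$ replaced by $(1-e^{-\sigma x})/\sigma$, which
decreases with $\sigma$. This fact and Gronwall's inequality give
\begin{equation}
\dot K\le xK,\qquad
1-e^{-\sigma x}\le\sigma k\le(1-e^{-\sigma x})\,e^{\bar U/\sigma},\qquad
\bar U=\int_0^1U\,dy .\label{k}
\end{equation}

Write $x=x_0-d(y)-\log y$, where $d=\int_0^y(1/F-1/y)\,dy$ and $x_0=d(1)$. The
function $d$ is nonnegative and increases with $\epsilon$. Evaluating it at
$\epsilon=0$ and at $\epsilon=1$, we obtain
\[
x_0\ge\tfrac12\log3+\frac\pi{2\sqrt3}>\log4,\qquad
e^{-d}\ge(1-y)e^{-y/(1-y)}\ge1-2y .
\]
Also $d$ is convex: $d''\ge0$ is equivalent to $(b-cy)^2\ge c$, and
$(b-c)^2-c=(1-\epsilon)^2/9$. The formula $T=\int_0^1KS\,dy$ now becomes
\begin{equation}
T=\frac{\alpha e^{\sigma x_0}}{\sigma\eta}\,\bar w,\qquad
\bar w=\int_0^1w\,\eta y^{\eta-1}dy,\qquad w=\sigma k\,e^{-\sigma d}(1-\nu y).
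\label{T}
\end{equation}
We have $w\ge0$. Since $e^{-\sigma(x+d)}\le y/4$, we also have $w\ge1-\Lambda y$
for any $\Lambda\ge2\sigma+\frac14+\nu$. Now
$\nu\le\frac cb\frac{N+2}{N+1}\le\frac34$, so we take $\Lambda=2\sigma+1$. For
$s=2$, $N=1$ we have $\nu=0$, and we take $\Lambda=\frac{17}4$ instead.
Integrating up to $y=1/\Lambda$ gives
\begin{equation}
\bar w\ge\vartheta\equiv\frac{\Lambda^{-\eta}}{1+\eta},\qquad
T\ge\frac{4^\sigma}{2\Lambda}\,a .\label{Tlow}
\end{equation}

We shall also need the mean value $X=T^{-1}\int_0^1xKS\,dy$. Put $\zeta=y^\eta$
and $B=e^{\bar U/\sigma}$, so that $0\le w\le B$ and
$\bar w=\int_0^1w\,d\zeta$. Under these constraints
$\int_0^1w\log(1/\zeta)\,d\zeta$ is largest when $w=B$ on $[0,\bar w/B]$, and it
then equals $\bar w[1+\log(B/\bar w)]$. As $x\le x_0-\log y$,
\begin{equation}
\eta X\le1+\eta x_0+\frac{\bar U}\sigma+\log\frac1\vartheta .\label{X}
\end{equation}

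\subsection{Number and location of the frequencies}

\subsubsection{Electromagnetic modes}

We now prove the following.

\medskip\noindent{\bf (A)} \emph{For each $l\ge1$ there are radii
$0<r_1<r_2<\dots$ with this property. The interval $2j-1<\sigma<2j$ contains no
Maxwell QNM if $r_+<r_j$, one double root of (\ref{cond}) if $r_+=r_j$, and
exactly two simple roots if $r_+>r_j$. As $r_+$ increases to infinity the two
roots move monotonically apart, to $2j-1$ and $2j$. There are no other purely
imaginary frequencies.}

\medskip
By section 3.1, $1+\lambda G$ is positive in the even intervals and has a pole
at every positive integer. So we may take $N=2j-1$, and the condition is
$\lambda\cG=1$. A root requires $\lambda\le\frac27$, and hence
$\epsilon\le\frac17$.

\medskip\noindent\emph{There are at most two roots.} We show that
$\ddot\cG>0$. For $N=1$ we have $\cG=T+a_1$, where $T$ is convex and
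$\ddot a_1>0$. Let $N\ge3$. By (\ref{S}), $KS$ is a sum of two terms, each a
log-convex function times $1/\delta$ or $1/(1+\delta)$. The logarithm of each
term has second derivative at least $\frac14$. So $\ddot T\ge T/4>a$, by
(\ref{Tlow}). For $n<N$ the product structure of $a_n$ gives
\[
0\le\ddot a_n\le2\Big(\sum_{i=1}^{N-1}\frac1i\Big)^2a_n\le4Na_n .
\]
Hence $\ddot\cG>a-4NR\ge a/2$.

\medskip\noindent\emph{There is a single threshold.} Fix $l$ and $\sigma$, and
let $\epsilon$ increase. Then $U$ and $1/F$ increase, and so does $K$, by
(\ref{volt}). Each $a_n$ is a polynomial in $\epsilon$ of degree at most $n-1$
with nonnegative coefficients. The factors $\beta_N-\gamma_{N+1}y$ and
$\gamma_N$ in (\ref{S}) do not decrease. So $T$ increases, and
\[
\partial_\epsilon(\epsilon\cG)\ge\cG-NR\ge\tfrac34a>0 .
\]
The minimum of $\lambda\cG$ over the interval is thus continuous and strictly
increasing in $\epsilon$. It tends to zero as $\epsilon\to0$ and exceeds one for
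$\lambda>\frac27$. It therefore equals one at a single radius $r_j$. The motion
of the roots follows, because at each $\sigma$ the function $\lambda\cG$
decreases to zero as $r_+\to\infty$.

\medskip\noindent\emph{The thresholds are ordered.} It suffices to show that
$\cG(\sigma+2)>\cG(\sigma)$ when $\lambda\le\frac27$. Let a tilde denote
quantities at $\sigma+2$. Equation (\ref{reca}) reads
\[
|\sigma-n-1|\,a_{n+1}=\Big(bn+\frac\lambda{n+1}\Big)a_n+c(n-1)a_{n-1}.
\]
Its first two steps at $\sigma+2$ give $\tilde a_3\ge qa_1$, where
$q=(\sigma+6)/[3\sigma(\sigma+1)]$. Since $bn(n+2)\ge bn(n+1)+\lambda$,
induction gives $\tilde a_{n+2}\ge qna_n$ for $0\le n\le N+1$. Hence
$\tilde\alpha/\alpha\ge q(N+3)\ge q(\sigma+2)$.

Put $\theta=\sigma/(\sigma+2)$. Convexity gives $d(\theta y)\le\theta d(y)$, and
$\epsilon\le\frac17$ gives $\tilde\nu\le\frac38\cdot\frac54<\frac12$. From
(\ref{k}) and $e^{-2/7}>\frac34$ we get
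$\tilde w(\theta y)\ge\frac34(1-\frac\theta2)\,w(y)$. Rescaling $y$ in (\ref{T})
costs a factor $\theta^\eta\ge\theta$. Therefore
\[
\frac{\tilde T}T\ge q(\sigma+2)\cdot16\,\theta^2\cdot\frac34\Big(1-\frac\theta2\Big)
=\frac{2\sigma(\sigma+4)(\sigma+6)}{(\sigma+1)(\sigma+2)^2}.
\]
The right side exceeds $2$ for $\sigma\ge1$, and exceeds $3$ for
$1\le\sigma\le2$. We know that $\tilde\cG\ge\frac78\tilde T$. On the other hand
$\cG\le T+a$, which is at most $2T$ for $N=1$ and at most $\frac54T$ for
$N\ge3$. In both cases $\tilde\cG>\cG$, and (A) is proved.

\subsubsection{Gravitational modes}

\noindent{\bf (i) Odd modes.} Let $N_*$ be the integer part of $\sigma_*$.

\medskip\noindent{\bf (B)} \emph{For every $r_+>0$ and $l\ge2$ there is exactly
one purely imaginary odd QNM frequency, $\omega=-i\kappa\sigma_o$. If $\sigma_*$
is an integer, then $\sigma_o=\sigma_*$. Otherwise $N_*<\sigma_o<N_*+1$ and}
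\begin{equation}
0<(-1)^{N_*}(\sigma_o-\sigma_*)<(2N_*+1)\,e^{-N_*x_0}\le(2N_*+1)\,4^{-N_*}.
\label{close}
\end{equation}

To prove this, consider the function
\[
h(\sigma)=\sigma-\sigma_*-\Phi(\sigma),\qquad\Phi=m/G ,
\]
which is analytic for $\sigma\ge0$. Its zeros are exactly the purely damped
QNMs. For noninteger $\sigma$ this is (\ref{cond}). At a positive integer,
$h(N)=N-\sigma_*$. If $N\ne\sigma_*$, then $\phi(1)$ has a pole and there is no
mode. If $N=\sigma_*$, then $\phi_0$ and the solution of order $y^N$ are both
smooth. All solutions are then smooth, including the one which vanishes at
infinity.

Since $h(0)<0$ and $h(N)=N-\sigma_*$, there is a zero in the stated place. At
that zero $\sigma-\sigma_*=m/G$, which fixes the sign in (\ref{close}). It
remains to prove uniqueness and the upper bound. By (\ref{zero}), $\dot h\ge1$
on $[0,1]$.

Suppose first that $\sigma_*<1$, so that $m<1$. In the odd intervals $\Phi<0$
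and $h>0$. In the even intervals with $N\ge2$, (\ref{gen}) gives
\[
(\sigma-\sigma_*)G>\frac23(N-1)\frac{N+3}{N+1}\ge\frac{10}9>m ,
\]
so again $h>0$. The zero is unique, and the upper bound in (\ref{close}) is
trivial.

Suppose now that $\sigma_*\ge1$, which is the positive case. We shall show that
$\dot\Phi<1$ at every zero of $h$. Every zero is then an upward crossing, so
there is only one. Here $\lambda\ge1$ and $\beta_n\ge n(n+1)+\lambda-1$. So
$p_1\ge1+(\lambda-1)N/(N+1)$, and (\ref{ratio}), (\ref{T}) and (\ref{Tlow}) give
\begin{equation}
a\ge\frac{1+Nm}{(N+1)\delta\eta},\qquad
T\ge\frac{(1+Nm)\,e^{\sigma x_0}\,\vartheta}{\sigma\delta\eta}.\label{Tm}
\end{equation}

\emph{Even $N\ge2$.} Let
$\ell=\sum_{i=1}^N1/(\sigma-i)\le(N-1)(1+\delta)/\delta$. For $n\le N$ we have
$0\le-\dot a_n\le\ell a_n$, and $\dot K\ge0$. Therefore
$-\dot\cG\le\ell(\cG+R)\le\frac87\ell\cG$, and
\[
\dot\Phi\le\frac{64}{49}\frac{m\ell}T
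\le\frac{64}{49}(N-1)\Big[(1+\delta)\frac\sigma N\,\eta(1+\eta)\Big]
\frac{2\sigma+1}{4^\sigma}.
\]
The bracket is at most $2(1-\delta^2)(1-\delta^2/4)\le2$. So
$\dot\Phi\le\frac{128}{49}(N-1)(2N+1)4^{-N}\le\frac{40}{49}$ throughout the
interval. Every positive integer is an endpoint of an even interval, so by
continuity $\dot\Phi<1$ at the integers as well.

\emph{Odd $N$.} Now $\dot\Phi=m\dot\cG/\cG^2$. At a zero of $h$ we have
$\sigma/m=\lambda-1/\cG>\lambda-\frac12\ge\bar U$, that is, $\bar U/\sigma<1/m$.
Put $Y=X-1/\delta$ if $N=1$, and $Y=X$ if $N\ge3$. With $\xi=x_0-\log4>0$,
equation (\ref{X}) gives
\[
\eta Y\le\frac1m+2N+\xi .
\]
For $N\ge3$ this follows from $1+\log(8\Lambda)\le1+\log(16N+24)\le2N$. For $N=1$
it follows from
\[
1+\eta\log17+\log(1+\eta)-\frac\eta\delta\le1+4\eta-\frac\eta\delta\le2 ,
\]
where the last step is $4\delta\eta\le1$. Thus
$m\eta Y\le(1+Nm)(2+\xi)\le2(1+Nm)e^{\sigma\xi}$, and (\ref{Tm}) yields
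\begin{equation}
\frac{mY}T\le Q\equiv2\delta\sigma(1+\eta)\Lambda^\eta4^{-\sigma}.
\end{equation}
For $N=1$ both $S$ and $a_1$ are proportional to $1/\delta$, and $\cG\ge T$. So
$\dot\cG\le TX-\cG/\delta\le TY$, and
\[
\dot\Phi\le Q\le2\cdot\frac94\cdot\frac{17}{16}\,\delta\,16^{-\delta}<1,
\]
because $\delta\,16^{-\delta}\le1/(e\log16)<\frac17$. For $N\ge3$ we have
$Q\le2\sigma(2\sigma+1)4^{-\sigma}\le\frac{21}{32}$. Since $S$ and the $a_n$ with
$n\le N$ decrease with $\sigma$, we have $\dot\cG\le TX+(N-1)R\le TX+a/8$. Also
$\cG\ge\frac{23}{24}T$, and $T\ge a\ge3m$ by (\ref{Tm}). Hence
\[
\dot\Phi\le\Big(\frac{24}{23}\Big)^2\Big(\frac{21}{32}+\frac1{24}\Big)<1 .
\]
This proves uniqueness. Finally, at the zero $N=N_*$, and (\ref{Tm}) gives
\[
|\sigma_o-\sigma_*|=\frac m\cG\le\frac87\,\delta\eta\,\frac{\sigma(1+\eta)}N\,
(2\sigma+1)e^{-\sigma x_0}\le\frac9{14}(2N+1)e^{-Nx_0}.
\]
Here we used $\Lambda=2\sigma+1$, which is allowed for every $N$. This completes
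the proof of (B).

\bigskip\noindent{\bf (ii) Even modes.}

\medskip\noindent{\bf (C)} \emph{There is no purely imaginary even QNM frequency
for any $r_+>0$ and $l\ge2$.}

\medskip
Insert the odd solution $\phi=\phi_0+(\sigma_*-\sigma)g$ into (\ref{darboux}).
The result is $Z_{\rm even}=\frac12(\sigma-\sigma_*)e^{\sigma x/2}\phi_e$, where
\[
\phi_e=\phi+\frac{2W}{\phi_0},\qquad W=F(\phi_0g'+g).
\]
Thus $\phi_e$ is the even horizon series with $\phi_e(0)=m+1$. By continuity
this remains true at $\sigma=\sigma_*$, if $\sigma_*$ is not an integer. From
$\cL g=1$ and (\ref{rho}) we find $W'=\phi_0+\sigma\phi_0g'+\sigma_*g$. With
$J=\int_0^1g\,dy$, integration gives
\begin{equation}
W(1)=m+\tfrac12+\sigma mG+(\sigma+\sigma_*)J ,\label{W}
\end{equation}
and so
\begin{equation}
m\,\phi_e(1)=(m+1)^2+(\sigma+\sigma_*)(mG+2J).\label{even}
\end{equation}
For $0<\sigma<1$ this is positive, by (\ref{zero}). In the other intervals we
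integrate (\ref{split}) and use (\ref{ta}) and (\ref{gen}).

For even $N\ge2$,
\[
J\ge\frac a{N+2}-\frac{a_1}2-\frac{R_2}4 .
\]
This is at least $(\frac14-\frac3{20})a$ for $N=2$, and at least
$(\frac1{N+2}-\frac9{16N})a$ for $N\ge4$. So $J>0$ and $\phi_e(1)>0$.

For odd $N$,
\[
-2NJ\ge2N\Big(\frac a{N+2}-\frac{R_2}3\Big)
\ge\frac{N+3}{N+1}\Big(\frac{2N}{N+2}-\frac16\Big)\ge1 .
\]
Moreover $\cG\ge a+a_1\ge3$ for $N=1$, and $\cG\ge a(1-\frac1{4N})\ge1$ for
$N\ge3$. Since $\sigma+\sigma_*>N+m^2$, in both cases
$(\sigma+\sigma_*)\cG>3+m^2>m+2$. The last term of (\ref{even}) is therefore
less than $-m(m+2)-1$, and $\phi_e(1)<0$.

In every interval $J$ has the sign of $G$. So $\phi_e(1)$ is unbounded at each
positive integer, and the integers are not modes either. This proves (C).

\bigskip\noindent{\bf (iii) Discussion.}
As $r_+$ decreases from infinity to zero, $\sigma_*$ increases from zero to the
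integer $L\mu/3$. By (B), the odd mode crosses the algebraically special
frequency exactly $L\mu/3-1$ times, which is seven times for $l=2$. The
crossings occur at the algebraically special pole-skipping points of \cite{GV},
where the horizon logarithm is absent, as it is in flat space \cite{MvdB}.
Whether these isolated points are counted as QNMs depends on the definition
adopted; with ours they are. For $r_+=1$ one has $\sigma_*=1$ for $l=2$ and
$\sigma_*=5$ for $l=3$. The values $\omega=-2i$ and $\omega=-10i$ in Tables 3
and 4 of \cite{CL}, the first of which was marked there as doubtful, are
therefore exact.

The proofs also cover the planar black hole, $f=r^2-2M/r$, with wave number
$p\ne0$. One sets $\epsilon=0$, $\kappa=3r_+/2$ and $\lambda=m=p^2/3r_+^2$. For
the Maxwell threshold one varies $\lambda$ in place of $\epsilon$. The odd mode
then crosses the algebraically special frequency infinitely often. This corrects
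the conclusion, drawn from numerical data in \cite{MZ}, that its damping rate
stays below the algebraically special one for all $r_+<p/\sqrt3$. Table IV of
that paper in fact agrees with (\ref{close}). For $p=2$ and $r_+=1,\,0.9,\,0.7$
one has $N_*=1,\,2,\,7$, and the tabulated rates lie below, above and below.

\subsection{On the failure of isospectrality}

In asymptotically flat space (\ref{darboux}) respects the boundary conditions,
away from the algebraically special frequencies. In AdS it turns the Dirichlet
condition into a Robin condition. It was argued in \cite{CL} that the two
spectra should therefore differ in general. Statements (B) and (C) show that
there are no exceptional parameters. For every $r_+$ and $l$, the frequency
$-i\kappa\sigma_o$ belongs to the odd spectrum and not to the even one.

\section{The limits $r_+\to\infty$ and $r_+\to0$}

We first determine the critical radii of (A) for large $j$.

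\medskip\noindent{\bf (D)} \emph{As $j\to\infty$, uniformly in $l$, the double
root lies at $\sigma=2j-\frac23+o(1)$, and}
\begin{equation}
1+3r_j^2=l(l+1)\sqrt{\frac\pi j}\,
\exp\Big[\frac{2\pi}{\sqrt3}\Big(j-\frac13\Big)\Big]\,\big(1+o(1)\big).\label{rj}
\end{equation}
\emph{Consequently, as $r_+^2/l(l+1)\to\infty$, the number of purely damped
Maxwell frequencies is}
\begin{equation}
\frac{\sqrt3}\pi\Big[\log\frac{r_+^2}{l(l+1)}
+\frac12\log\log\frac{r_+^2}{l(l+1)}\Big]+O(1).\label{count}
\end{equation}

Let $N=2j-1$ and $r_+=r_j$, so that $1/\lambda=\min\cG$. By (\ref{Tlow}),
$\epsilon\le\lambda=O(N4^{-N})$. We compare $G$ with the function $G_0$ obtained
by setting $\epsilon=\lambda=0$. The coefficients of the $a_n$ in (\ref{reca})
and (\ref{S}) change by factors $1+O(\lambda)$, so $S$ changes by a factor
$1+O(N\lambda)$. The function $1/F$ changes by $O(\epsilon)$, uniformly in $y$.
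So $x$ changes by $O(\epsilon(1-y))$, while $x\ge1-y$. By (\ref{k}), $K$ also
changes by a factor $1+O(N\lambda)$. Finally, in both problems
$|\cG-T|\le a=O(N4^{-N})\,T$. Uniformly in the interval, then,
\begin{equation}
G=G_0\,\big[1+O(N^24^{-N})\big].\label{GG}
\end{equation}

To evaluate $G_0$, put $u=1-y$. For $0<\sigma<1$, equation (\ref{green}) gives
\[
G_0=\frac{I-1}\sigma,\qquad I=\int_0^1e^{\sigma x(u)}du,\qquad
x(u)=3\int_0^u\frac{d\bar u}{1-\bar u^3}.
\]
In the sector $0<\arg u\le\pi/3$ the function $x(u)$ is analytic, and
$x=x_\infty+O(u^{-2})$ with $x_\infty=\pi/\sqrt3+i\pi$. Integrate
$e^{\sigma(x-x_\infty)}-1$ around the boundary of the sector. The integrand is
real for real $u>1$, so the imaginary part of Cauchy's theorem reads
\begin{equation}
-e^{-\pi\sigma/\sqrt3}\sin(\pi\sigma)\,I=
{\rm Im}\Big[e^{i\pi/3}\int_0^\infty\big(\exp[-\sigma e^{i\pi/3}\tau(v)]-1\big)dv\Big],
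\end{equation}
where $\tau(v)=3\int_v^\infty d\bar v/(1+\bar v^3)$. By analytic continuation
this holds for all $\sigma>0$.

Now replace $v$ by $\sqrt\sigma\,v$ and let $\sigma\to\infty$. Then
$\sigma\tau\to3/(2v^2)$, and the integrand is bounded in modulus by
$\min(2,3/(2v^2))$. Dominated convergence and the formula
$\int_0^\infty(e^{-A/v^2}-1)\,dv=-\sqrt{\pi A}$, valid for ${\rm Re}\,A>0$, show
that the right side is $-\sqrt{3\pi\sigma/2}\,(1+o(1))$. Hence
\begin{equation}
G_0=\sqrt{\frac{3\pi}{2\sigma}}\;\frac{e^{\pi\sigma/\sqrt3}}{\sin\pi\sigma}\,
\big(1+o(1)\big).\label{G0}
\end{equation}
Leading terms of this kind are what monodromy arguments produce at high
overtones \cite{MNS,DGM}. The uniform estimate (\ref{GG}) is what justifies
using (\ref{G0}) at the thresholds.

On $(0,1)$ the function $e^{\pi\delta/\sqrt3}/\sin\pi\delta$ has its only
minimum at $\delta=\frac13$. This locates the double root, and gives
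\[
\frac1\lambda=\sqrt{\frac{2\pi}N}\;e^{\pi(N+1/3)/\sqrt3}\,\big(1+o(1)\big),
\]
which is (\ref{rj}). By (A) the number of modes, with multiplicity, is twice the
number of $j$ with $r_j\le r_+$. Inverting (\ref{rj}) gives (\ref{count}).

The argument applies unchanged to the planar problem. The critical values of
\cite{FV} are $\gamma^c_{j-1}=3\lambda$ in their notation, so
\[
\gamma^c_{j-1}\sim3\sqrt{j/\pi}\;e^{-2\pi(j-1/3)/\sqrt3},\qquad
\gamma^c_j/\gamma^c_{j-1}\to e^{-2\pi/\sqrt3}.
\]
The second relation is their conjecture. For $j=16$ the leading terms are
$1.41\times10^{-24}$ and $\sigma=31.333$. Their Table I lists
$1.393\times10^{-24}$ and $31.335$.

We turn to the odd mode at fixed $l$. As $r_+\to\infty$ the quantities
$\epsilon$, $\lambda$ and $m$ tend to zero. So does $\sigma_o$, since
$\sigma_o\le\sigma_*+m$ by (\ref{zero}). Equation (\ref{W}) then gives
$G\to\frac32$. Thus $\sigma_o\sim2m/3$, which recovers the known law
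$\omega\sim-i\mu/3r_+$ \cite{CKL,MZ}.

For $r_+\to0$ we use $f\le1+r^2$ and $2\kappa\ge1/r_+$ to obtain
$x_0\ge x|_{y=1/2}-\log2\ge\pi/(2r_+)-3$. For small $r_+$ we have
$N_*=L\mu/3-1$, which is odd. By (\ref{close}),
\begin{equation}
0<\sigma_*-\sigma_o<(2N_*+1)\,e^{3N_*}\exp\Big(-\frac{\pi N_*}{2r_+}\Big).
\end{equation}
The two frequencies are distinct, but they agree to all orders in $r_+$.

\section{Conclusions}

We have determined the purely imaginary part of the electromagnetic and
gravitational QNM spectra of four-dimensional Schwarzschild-AdS black holes, for
all $r_+$ and $l$. The results are the following.
(i) The Maxwell modes lie in the intervals $(2j-1)\kappa<|\omega|<2j\kappa$.
These are filled in order, with two modes each, as $r_+$ grows.
(ii) The critical radii obey (\ref{rj}), which proves the conjecture of
\cite{FV}, and the number of modes obeys (\ref{count}).
(iii) There is exactly one odd gravitational mode. It alternates about the
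algebraically special frequency according to (\ref{close}).
(iv) There is no even mode, so isospectrality fails for every black hole and
every multipole.

We have imposed the Dirichlet condition of \cite{CL} on each master function.
The Neumann and Robin conditions used in holography for the even parity sectors
are not treated here, nor are the frequencies with nonzero real part.

\end{document}
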